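\documentclass[11pt]{amsart}
\usepackage[left=1.3in,top=1.3in,right=1.3in,bottom=1.2in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Haff}{\mathcal{H}^{\mathrm{aff}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
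\numberwithin{equation}{subsection}

\begin{document}

\title[Existence of supersingular representations]{A short proof of the existence of admissible supersingular representations of $p$-adic reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG$ be a connected reductive group over a finite extension $F$ of $\qp$, and let $C$ be a field of characteristic $p$. We give a short proof of the theorem of Herzig, Kozio\l{} and Vign\'eras that $\bG(F)$ has an irreducible admissible supersingular representation over $C$. For a simple group of relative rank at least $2$, one is found among the subquotients of $C^\infty(\Gamma\backslash \bG(F),C)/C$, where $\Gamma$ is any torsion-free cocompact lattice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\qp$, let $\bG$ be a connected reductive $F$-group, and put $G:=\bG(F)$. Over a field $C$ of characteristic $p$, the classification of \cite{AHHV} and \cite{HV} builds all irreducible admissible representations of $G$ out of supercuspidal representations of Levi subgroups. An irreducible admissible representation is called \emph{supercuspidal} when no representation parabolically induced from an irreducible admissible representation of a proper Levi subgroup has it as a subquotient. By \cite{OV} and \cite{HV} this is equivalent to being \emph{supersingular}, which is a nilpotence condition on the invariants under a pro-$p$ Iwahori subgroup $I$.

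The classification does not show that such representations exist. For $\GL_2(\qp)$ they were determined in \cite{BL} and \cite{Br}, and for $\GL_2(F)$ examples were constructed in \cite{Pa} and \cite{BP}. The general case is due to Herzig, Kozio\l{} and Vign\'eras \cite{HKV}, following \cite{V}. The purpose of this note is to give a simpler proof of their result.

\begin{thmx}\label{thm:main}
For every finite extension $F/\qp$, every connected reductive $F$-group $\bG$ and every field $C$ of characteristic $p$, the group $G$ has an irreducible admissible $C$-representation that is supersingular, or equivalently supercuspidal.
\end{thmx}

The proof in \cite{HKV} reduces to absolutely simple groups and then divides into three cases. For most groups, a complex discrete series representation with supersingular reduction is located by going through the tables of Tits and Borel and using reflection modules. It is then embedded in $C^\infty(\Gamma\backslash G,\mathbb C)$ by the limit multiplicity formula. Two families of unitary groups are treated with coefficient systems. The groups $\PGL_n(D)$ require automorphic base change, the Jacquet--Langlands correspondence, Galois representations and $p$-adic Hodge theory. None of these steps is needed below.

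Here is the idea, for $\bG$ simple and adjoint. Let $\Gamma\subset G$ be a torsion-free cocompact lattice and let $V:=C^\infty(\Gamma\backslash G,\fp)$. Instead of searching for a supersingular vector in $V$, we search in the quotient $V/\fp$ by the constant functions. Since $I$ acts freely on $\Gamma\backslash G$, there is a surjection of Hecke modules
\[
(V/\fp)^I\twoheadrightarrow H^1(I,\fp)=\Hom(I,\fp),
\]
whose target does not depend on $\Gamma$. In relative rank at least $2$, a transfer computation shows that every sufficiently long product of the standard Hecke generators along a reduced word kills the target. A longest product that does not kill a suitable $\psi\in\Hom(I,\ol{\mathbb F}_p)$ turns $\psi$ into a supersingular eigenvector (Section~\ref{sec:higher}). In relative rank $1$ we write down an eigenvector on the Bruhat--Tits tree (Section~\ref{sec:one}). A single tensor product then handles all reductive groups and all coefficient fields (Section~\ref{sec:criterion}).

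Two ideas are taken from \cite{HKV}: the use of $C^\infty(\Gamma\backslash G,\fp)$ as a supply of admissible representations, and the passage from a supersingular vector to an irreducible quotient of the representation that it generates. Apart from the structure theory of $G$ and of its Hecke algebra, we quote only Propositions~\ref{prop:char}, \ref{prop:known} and~\ref{prop:lattice}. These are earlier results on which \cite{HKV} also relies.

The other close precedent is Kozio\l's computation \cite{Ko} of the Hecke module $H^1(I,\ol{\mathbb F}_p)$ for split groups with irreducible root system and $p\ge5$. He found supersingular summands except in type $\mathrm A_1$ over $\qp$. We do not use his computation, as we need all groups and all $p$. Our Lemma~\ref{lem:transfer} is an elementary degree-one version of the vanishing arguments familiar from Hida theory and from Emerton's higher ordinary parts \cite{Em}. The contribution of this note is to realize these cohomology classes in the admissible representation $V/\fp$, and to extract a supersingular eigenvector from them uniformly.

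Like \cite{HKV}, we say nothing about local fields of characteristic $p$.

\subsection{Notation}\label{sec:notation}

Put $k:=\ol{\mathbb F}_p$. Representations are smooth, homomorphisms are continuous, and a subscript $k$ or $C$ denotes extension of scalars from $\fp$. Boldface letters denote $F$-groups, and the corresponding plain letters their $F$-points. We fix:
\begin{itemize}
\item a maximal split torus $T$ of $G$, with centralizer $Z$, normalizer $\cN$, root system $\Phi$, and apartment $\mathscr A$ in the adjoint building;
\item an alcove $\cC\subset\mathscr A$, its Iwahori subgroup $\mathfrak B$, and the pro-$p$ Sylow subgroup $I$ of $\mathfrak B$;
\item the groups $Z_0:=Z\cap\mathfrak B$ and $Z_1:=Z\cap I$, and the quotient $\ol Z:=Z_0/Z_1$, which is finite abelian of order prime to $p$;
\item the affine Weyl group $W$, the set $S$ of reflections in the walls of $\cC$, and the length function $\ell$ on $W$ and on $\cN$.
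\end{itemize}

Let $\bG_1,\dots,\bG_r$ be the isotropic $F$-simple factors of $\bG^{\mathrm{ad}}$. They correspond to the irreducible components $\Phi_i$ of $\Phi$ and $S_i$ of $S$. Each group $W_i:=\langle S_i\rangle$ is an infinite irreducible Coxeter group, and $|S_i|=1+\operatorname{rank}\Phi_i$. As $F$ has characteristic $0$, the map $G\to G_1\times\dots\times G_r$ is open. Hence admissible representations of $G_i$, or of $\prod_i G_i$, are admissible as representations of $G$, and we regard them as such.

\section{The pro-$p$ Iwahori--Hecke algebra}

This section recalls standard material. See \cite{Ti}, \cite[\S\S3--4]{V1} and \cite[\S2]{OV}.

\subsection{Rank one subgroups}\label{sec:rankone}

To each half-apartment $a\subset\mathscr A$ bounded by a wall there is attached a compact subgroup $U_a$ of a root group. We have $nU_an^{-1}=U_{n(a)}$ for $n\in\cN$, and $U_a\subset I$ whenever $\cC\subset a$.

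For $s\in S$, let $a_s$ be the half-apartment that contains $\cC$ but not $s\cC$. Put $U_s:=U_{a_s}$ and $L_s:=\langle U_{a_s},U_{s(a_s)}\rangle$, and fix a lift $n_s\in\cN\cap L_s$ of $s$. If $s\in S_i$, then $L_s$ has trivial image in $G_j$ for $j\ne i$, and it commutes with the kernel of $G\to G_i$.

The parahoric subgroup $K_s$ of the face of $\cC$ fixed by $s$ contains $\mathfrak B$ and $L_s$. Its pro-$p$ radical is
\[
I_s:=I\cap n_sIn_s^{-1}.
\]
We have $I=U_sI_s$, and $\ol U_s:=I/I_s$ is a non-trivial finite $p$-group. Let $\ol L_s$ be the image of $L_s$ in the finite reductive group $K_s/I_s$, and put $\ol Z_s:=\ol Z\cap\ol L_s$ and $\ol B_s:=\ol Z_s\ol U_s$. By the Bruhat decomposition, $1$ and the elements $un_s^{-1}$ with $u\in\ol U_s$ represent $\ol L_s/\ol B_s$.

\subsection{Hecke operators}

Let $\HH$ be the Hecke algebra of $(G,I)$ over $\fp$, and let $T_g\in\HH$ be the characteristic function of $IgI$. For a representation $\sigma$ of $G$, it acts on the right on $\sigma^I$ by
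\[
vT_g=\sum_{x\in Ig^{-1}I/I}xv.
\]
For $s\in S$ put
\[
T_s:=T_{n_s},\qquad e_s:=|\ol Z_s|^{-1}\sum_{z\in\ol Z_s}T_z,\qquad T_s^*:=T_s+e_s.
\]
Then $e_s$ is an idempotent. In characteristic $p$ the braid and quadratic relations (\cite[Thm.~2.2]{V1}; see also \cite[Prop.~6.8]{CE}) read
\begin{equation}\label{eq:relations}
T_nT_{n'}=T_{nn'}\ \text{ for $n,n'\in\cN$ with }\ell(nn')=\ell(n)+\ell(n'),\qquad T_sT_s^*=0.
\end{equation}
Let $\Haff$ be the subalgebra generated by the $T_z$ ($z\in\ol Z$) and the $T_s$ ($s\in S$). The algebra $\HH$ is generated by $\Haff$ and the units $T_n$ with $\ell(n)=0$, and these units normalize $\Haff$.

For $v\in\sigma^I$, the facts in \S\ref{sec:rankone} give
\begin{equation}\label{eq:action}
vT_s=\sum_{u\in\ol U_s}un_s^{-1}v,\qquad
ve_s=|\ol Z_s|^{-1}\sum_{z\in\ol Z_s}zv,\qquad
ve_sT_s^*=\sum_{x\in\ol L_s/\ol B_s}x(ve_s).
\end{equation}
Thus $T_s$ and $e_s$ act through elements of $L_s$, and $ve_sT_s^*$ is fixed by $L_s$.

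\subsection{Supersingular modules}

The center of $\HH$ contains elements $\zeta_\mu$, indexed by the dominant cocharacters $\mu$ of $T$; each is the sum of the Bernstein basis over a Weyl orbit \cite[\S5.1]{OV}. An element of an $\HH_C$-module is \emph{supersingular} if it is killed by a power of $\zeta_\mu$ for every non-central $\mu$. A module is supersingular if all its elements are, and an irreducible admissible representation $\pi$ is supersingular if $\pi^I$ is. We will not need a formula for $\zeta_\mu$.

\begin{definition}
Let $1\le i\le r$. A non-zero vector $v$ in an $\Haff_k$-module is \emph{$i$-good} if it is an eigenvector for all $T_z$ ($z\in\ol Z$) and all $T_s$ ($s\in S_i$), and if
\[
vT_s=0\ \text{ for some }s\in S_i,\qquad vT_t^*=0\ \text{ for some }t\in S_i.
\]
\end{definition}

The two conditions exclude the twists of the sign character and of the trivial character, respectively, on the $i$-th component of $\Haff_k$. So the following is part of the classification of simple supersingular modules, due to Ollivier \cite{Ol} for split groups and to Vign\'eras in general.

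\begin{prop}[{\cite[Cor.~6.13, Thm.~6.15]{V3}}]\label{prop:char}
A finite-dimensional simple $\HH_k$-module that contains a vector which is $i$-good for every $i$ is supersingular.
\end{prop}

\section{On supersingular representations}\label{sec:criterion}

\subsection{An existence criterion}

We use two known facts about admissible representations.

\begin{prop}\label{prop:known}
Let $C$ be any field of characteristic $p$.
\begin{enumerate}
\item An irreducible admissible $C$-representation $\pi$ of $G$ is supercuspidal if and only if it is supersingular, if and only if $\pi^I$ contains a non-zero supersingular element \textup{(\cite[Thm.~5.3]{OV}} for $C$ algebraically closed, \textup{\cite[Thms.~I.13, III.17]{HV}} in general\textup{)}.
\item Quotients of admissible $C$-representations of $G$ are admissible \textup{(\cite[\S4, Thm.~1]{He})}.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:criterion}
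Suppose that for each $i$ we are given an admissible $\fp$-representation $\sigma_i$ of $G_i$ and a quotient $M_i$ of the $\HH$-module $\sigma_i^I$ such that $(M_i)_k$ contains an $i$-good vector $v_i$. Let $\sigma:=\sigma_1\otimes\dots\otimes\sigma_r$. Then, for every field $C$ of characteristic $p$, the $G$-representation $\sigma_C$ has an irreducible admissible supersingular subquotient.
\end{prop}

\begin{proof}
The representation $\sigma$ is admissible for $\prod_iG_i$, hence for $G$. Consider the subspace $\bigotimes_i\sigma_i^I$ of $\sigma^I$. The operators $T_z$ act on it diagonally. For $s\in S_i$ the group $L_s$ acts trivially on $\sigma_j$ for $j\ne i$, so by \eqref{eq:action} the operators $T_s$ and $e_s$ act through the $i$-th factor alone. Hence $\bigotimes_iM_i$ is an $\Haff$-subquotient of $\sigma^I$, and $\bigotimes_iv_i$ is $i$-good for every $i$. It spans a one-dimensional $\Haff_k$-module $\Xi$.

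By the Jordan--H\"older theorem, $\Xi$ is an $\Haff_k$-subquotient of some simple $\HH_k$-subquotient $M$ of $\sigma^I_k$. The $\Haff_k$-socle of $M$ is stable under the $T_n$ with $\ell(n)=0$, so it is all of $M$. Therefore $M$ contains $\Xi$, and $M$ is supersingular by Proposition~\ref{prop:char}.

The commuting operators $\zeta_\mu$, for $\mu$ non-central, thus have a non-zero common generalized kernel in the finite-dimensional space $\sigma_k^I$. They are defined over $\fp$, so the same holds in $\sigma^I$ and in $\sigma_C^I$. Choose a non-zero supersingular $v\in\sigma_C^I$. By Zorn's lemma, the subrepresentation generated by $v$ has an irreducible quotient $\pi$, and the image of $v$ in $\pi$ is non-zero. By Proposition~\ref{prop:known}, $\pi$ is admissible and supersingular.
\end{proof}

\subsection{Cocompact lattices}

The representations $\sigma_i$ will come from lattices.

\begin{prop}[{\cite[Thm.~A]{BH}}]\label{prop:lattice}
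Each $G_i$ contains a discrete cocompact subgroup $\Gamma$.
\end{prop}

Such a $\Gamma$ is a finitely generated linear group in characteristic $0$. By Selberg's lemma we may take it to be torsion-free, and it then meets every compact subgroup of $G_i$ trivially. Let $C^\infty(\Gamma\backslash G_i,\fp)$ be the space of locally constant functions, on which $G_i$ acts by right translation. It is admissible, because $\Gamma\backslash G_i/K$ is finite for every compact open subgroup $K$.

\section{Factors of relative rank at least $2$}\label{sec:higher}

Throughout this section we fix $i$ such that $\Phi_i$ has rank at least $2$, and a torsion-free discrete cocompact subgroup $\Gamma\subset G_i$. Put
\[
V:=C^\infty(\Gamma\backslash G_i,\fp),\qquad \sigma_i:=V/\fp,
\]
where $\fp$ denotes the constant functions. By Proposition~\ref{prop:known}(ii), $\sigma_i$ is admissible.

\subsection{A Hecke module of homomorphisms}

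Suppose that $v\in\sigma_i$ is fixed by a subgroup $J$ of $G$, and let $f\in V$ lift $v$. For $u\in J$ the function $uf-f$ is constant, and $u\mapsto uf-f$ is a homomorphism $J\to\fp$ that depends only on $v$. Taking $J=I$, we get a linear map
\[
\partial:\sigma_i^I\to\Hom(I,\fp).
\]
Its kernel is the image of $V^I$, which is an $\HH$-submodule. So its image $M_i$ is a quotient of the $\HH$-module $\sigma_i^I$. In particular, $M_i$ is a finite set.

\begin{lemma}\label{lem:module}\
\begin{enumerate}
\item Let $\psi\in M_i$, $g\in G$ and $u\in I$. Let $R$ be any set of representatives for $Ig^{-1}I/I$, and for $x\in R$ write $ux=x'h_x$ with $x'\in R$ and $h_x\in I$. Then
\[
(\psi T_g)(u)=\sum_{x\in R}\psi(h_x).
\]
\item For $s\in S_i$, the module $M_i$ contains $\Hom(I/I_s,\fp)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\psi=\partial v$ and let $f$ lift $v$. Then $\sum_x xf$ lifts $vT_g$. Since $x\mapsto x'$ permutes $R$,
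\[
u\sum_xxf=\sum_xx'h_xf=\sum_xx'\big(f+\psi(h_x)\big)=\sum_xxf+\sum_x\psi(h_x).
\]

(ii) The kernel of $I\to G_i$ commutes with $n_s$, so it lies in $I_s$. Hence any $\psi\in\Hom(I/I_s,\fp)$ factors through the image $I'$ of $I$ in $G_i$. The compact open group $I'$ acts freely on $\Gamma\backslash G_i$, with finitely many orbits. Choose a point $y$ in each orbit and define $f(yu):=\psi(u)$ for $u\in I'$. Then $f\in V$, and $uf-f=\psi(u)$ for all $u\in I$.
\end{proof}

\subsection{A transfer computation}

Let $\mu\in X_*(T)$ be any cocharacter, not necessarily dominant. Let $\fg=\bigoplus_j\fg_j$ be the weight decomposition of the Lie algebra of $G$ under $\mu$, and put $\fn:=\bigoplus_{j>0}\fg_j$ and $\lambda:=\mu(p)$.

\begin{lemma}\label{lem:transfer}
Suppose that $\dim_{\qp}\fn\ge2$. If $\psi\in M_i$ satisfies $\psi T_{\lambda^{-1}}=\psi$, then $\psi=0$.
\end{lemma}

\begin{proof}
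Let $P$ be the parabolic subgroup with Lie algebra $\bigoplus_{j\ge0}\fg_j$. Let $N=\exp\fn$ be its unipotent radical and $N^-$ the opposite one. Let $m>0$ be the largest weight of $\mu$, and put $A:=\exp\fg_m$. This is a vector group, central in $N$ and normal in $P$, and $\lambda a\lambda^{-1}=a^{p^m}$ for $a\in A$.

For $H\in\{P,N,N^-,A\}$ write $H_0:=H\cap I$ and $H_1:=\lambda H_0\lambda^{-1}$. We have the Iwahori decomposition $I=P_0N_0^-$, in which $P_0$ is the product of $N_0$ and a group centralized by $\lambda$. Conjugation by $\lambda$ contracts $N_0$, and conjugation by $\lambda^{-1}$ contracts $N_0^-$. It follows that $x\mapsto x\lambda$ gives a bijection from $N_0/N_1=P_0/P_1$ to $I\lambda I/I$. By Lemma~\ref{lem:module}(i) and our hypothesis,
\begin{equation}\label{eq:transfer}
\psi(u)=\sum_{x}\psi(\lambda^{-1}x'^{-1}ux\lambda)\qquad\text{for }u\in P_0.
\end{equation}
Here $x$ runs through any set of representatives for $P_0/P_1$, and $x'$ is the representative of $uxP_1$. The number of terms is the modulus of $\lambda^{-1}$ on $\fn$, namely
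\[
d:=[N_0:N_1]=p^{\sum_{j>0}j\dim_{\qp}\fg_j}.
\]
Since $\dim_{\qp}\fn\ge2$, the integer $d/p^m$ is divisible by $p$.

\emph{Step 1: $\psi$ vanishes on $A_0$.}
An element $a\in A_0$ is central in $N_0$, so all its orbits on $N_0/N_1$ have the same length $l$. In each orbit choose representatives $x,ax,\dots,a^{l-1}x$ with $x\in N_0$. The orbit then contributes $\psi(\lambda^{-1}a^l\lambda)$ to \eqref{eq:transfer} for $u=a$. There are $d/l$ orbits, so
\[
\psi(a)=\psi(\lambda^{-1}a^d\lambda)=\psi(a^{d/p^m})=0.
\]

\emph{Step 2: $\psi$ vanishes on $P_0$.}
Choose representatives of the form $x=ya$, where $y$ runs through representatives for $P_0/A_0P_1$ and $a$ through representatives for $A_0/A_1$. Let $u\in P_0$ and write $x'=y'a'$. As $A$ is normal in $P$, both $y'$ and the image in $P/A$ of $\lambda^{-1}x'^{-1}ux\lambda\in P_0$ are independent of $a$. By Step~1, the corresponding term of \eqref{eq:transfer} is independent of $a$ as well. Since $p$ divides $[A_0:A_1]$, the sum is zero.

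\emph{Step 3: $\psi$ vanishes on $I$.}
The kernel of $\psi$ is open, so for large $j$ it contains $\lambda^{-j}N_0^-\lambda^j$. By Step~2 it then contains
\[
P_0\cdot\lambda^{-j}N_0^-\lambda^j=I\cap\lambda^{-j}I\lambda^j.
\]
Apply Lemma~\ref{lem:module}(i) to $g=\lambda^{-j}$, with representatives in $I\lambda^j$. Every $h_x$ lies in $I\cap\lambda^{-j}I\lambda^j$, so $\psi T_{\lambda^{-j}}=0$. On the other hand $\ell(\lambda^{-j})=j\ell(\lambda^{-1})$, so \eqref{eq:relations} gives $\psi T_{\lambda^{-j}}=\psi(T_{\lambda^{-1}})^j=\psi$.
\end{proof}

\begin{lemma}\label{lem:long}
We have $M_iT_{s_1}\cdots T_{s_m}=0$ for every sufficiently long reduced word $s_1\cdots s_m$ in $S_i$.
\end{lemma}

\begin{proof}
Let $\Lambda:=\{\mu(p):\mu\in X_*(T)\}\cdot Z_1$. This subgroup has finite index in $\cN$, because $\cN/Z$ is finite, $Z$ is compact modulo the central subgroup formed by the $\mu(p)$, and $Z_1$ is open in $Z$.

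Suppose that $\psi T_{s_1}\cdots T_{s_m}\ne0$ for some $\psi\in M_i$ and some reduced word of length $m\ge|M_i|\cdot[\cN:\Lambda]$. For $0\le j\le m$ put $\psi_j:=\psi T_{s_1}\cdots T_{s_j}\ne0$. Two of the $m+1$ pairs
\[
(\psi_j,\ n_{s_1}\cdots n_{s_j}\Lambda)\in M_i\times\cN/\Lambda
\]
coincide, say those with indices $j<l$. Then $n_{s_{j+1}}\cdots n_{s_l}\in\lambda^{-1}Z_1$ for some $\lambda=\mu(p)$, and \eqref{eq:relations} gives $\psi_jT_{\lambda^{-1}}=\psi_l=\psi_j$.

The element $\lambda^{-1}$ acts on $\mathscr A$ as $s_{j+1}\cdots s_l$, a non-trivial element of $W_i$. So some $\alpha\in\Phi_i$ pairs non-trivially with $\mu$. As $\Phi_i$ is irreducible of rank at least $2$, it contains a root $\beta$ that is neither proportional nor orthogonal to $\alpha$. One of $\beta$ and $s_\alpha(\beta)$ also pairs non-trivially with $\mu$, and hence $\dim_{\qp}\fn\ge2$. Lemma~\ref{lem:transfer} now gives $\psi_j=0$, a contradiction.
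\end{proof}

\subsection{A good vector}

We identify $(M_i)_k$ with a subspace of $\Hom(I,k)$.

\begin{prop}\label{prop:higher}
The module $(M_i)_k$ contains an $i$-good vector.
\end{prop}

\begin{proof}
Choose $s,t\in S_i$ that do not commute. The space $\Hom(I/I_s,k)$ is non-zero, and it lies in $(M_i)_k$ by Lemma~\ref{lem:module}(ii). The operators $T_z$ ($z\in\ol Z$) act by conjugation, so they preserve it. Let $\psi\in\Hom(I/I_s,k)$ be a common eigenvector for them.

By Lemma~\ref{lem:long} there is a reduced word $w=s_1\cdots s_m$ in $S_i$, possibly empty, of maximal length such that
\[
\psi':=\psi T_{s_1}\cdots T_{s_m}\ne0.
\]
We show that $\psi'$ is $i$-good. Put $n:=n_{s_1}\cdots n_{s_m}$, so that $\psi'=\psi T_n$. Since $T_nT_z=T_{nzn^{-1}}T_n$, the vector $\psi'$ is an eigenvector for the $T_z$, and hence for every $e_{s'}$. Let $s'\in S_i$.
\begin{itemize}
\item If $\ell(ws')>\ell(w)$, then $\psi'T_{s'}=0$ by maximality.
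\item If $\ell(ws')<\ell(w)$, then $T_n=T_{nn_{s'}^{-1}}T_{s'}$, so $\psi'T_{s'}^*=0$ by \eqref{eq:relations}.
\end{itemize}
In both cases $\psi'$ is an eigenvector for $T_{s'}$. The first case occurs for some $s'$, because $W_i$ is infinite. If $w\ne1$, the second case also occurs, and we are done.

Suppose that $w=1$, so $\psi'=\psi$ and $\psi T_t=0$. It suffices to prove that $\psi e_t=0$, for then $\psi T_t^*=0$. If not, then $\psi e_t=\psi$. Writing $\psi=\partial v$ with $v\in(\sigma_i)_k^I$, we get
\[
\psi=\psi e_tT_t^*=\partial(ve_tT_t^*).
\]
By \eqref{eq:action}, the vector $ve_tT_t^*$ is fixed by $J:=\langle I,L_t\rangle$. Hence $\psi$ extends to a homomorphism $J\to k$, which is invariant under conjugation by $n_t$.

Now the half-apartment $t(a_s)$ contains $\cC$, because $t\ne s$. Its wall belongs to the reflection $tst\ne s$, so it contains $s\cC$ too. Therefore
\[
n_tU_sn_t^{-1}=U_{t(a_s)}\subset I\cap n_sIn_s^{-1}=I_s.
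\]
Thus $\psi$ vanishes on $n_tU_sn_t^{-1}$, hence on $U_s$, and hence on $I=U_sI_s$. This contradicts $\psi\ne0$.
\end{proof}

Granting the rank $1$ case, which is treated in the next section, the main theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $r=0$, then $G$ has no proper parabolic subgroup and the trivial representation is supercuspidal. Otherwise, Propositions~\ref{prop:higher} and~\ref{prop:one} provide the data required in Proposition~\ref{prop:criterion} for every $i$. That proposition gives an irreducible admissible supersingular $C$-representation of $G$, which is supercuspidal by Proposition~\ref{prop:known}(i).
\end{proof}

\begin{remark}
The rank hypothesis was used only to ensure that $\dim_{\qp}\fn\ge2$ in Lemma~\ref{lem:long}. Among isotropic $F$-simple adjoint groups, this inequality can fail only for $\PGL_2(\qp)$, which is also the exception in \cite{Ko}. For all the others, the proof shows that $C^\infty(\Gamma\backslash G,C)/C$ has an irreducible admissible supersingular subquotient for \emph{every} torsion-free cocompact lattice $\Gamma$.
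\end{remark}

\section{Factors of relative rank $1$}\label{sec:one}

\subsection{An eigenfunction on the tree}

Suppose now that $S_i=\{s,t\}$. The building of $G_i$ is then a locally finite tree in which every vertex has at least three neighbors. The alcove $\cC$ projects to an edge with vertices $x_0$ and $y_0$, fixed by $K_s$ and $K_t$ respectively. The neighbors of $y_0$ are $x_0$ and the vertices $un_t^{-1}x_0$ with $u\in\ol U_t$.

\begin{prop}\label{prop:one}
There is a discrete cocompact subgroup $\Gamma'\subset G_i$ such that the module $C^\infty(\Gamma'\backslash G_i,k)^I$ contains an $i$-good vector. Thus Proposition~\ref{prop:criterion} applies with $\sigma_i:=C^\infty(\Gamma'\backslash G_i,\fp)$ and $M_i:=\sigma_i^I$.
\end{prop}

\begin{proof}
Let $X$ and $Y$ be the sets of vertices at even and odd distance from $x_0$. Take a torsion-free discrete cocompact subgroup $\Gamma\subset G_i$. After passing to a subgroup of index at most $2$, we may assume that it preserves $X$ and $Y$. It acts freely on the vertices, with finitely many orbits.

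For one vertex $y$ in each $\Gamma$-orbit of $Y$, choose scalars $c(x,y)\in k^\times$, indexed by the neighbors $x$ of $y$, whose sum is zero. Extend $c$ to a $\Gamma$-invariant function on all edges. Its values generate a finite subgroup $D$ of $k^\times$. As we are on a tree, there is a function $\phi:X\cup Y\to D$, unique up to a scalar in $D$, such that
\[
\phi(x)=c(x,y)\phi(y)\qquad\text{for all adjacent }x\in X,\ y\in Y.
\]
By uniqueness, $\Gamma$ acts on $\phi$ through a character $\Gamma\to D$. Its kernel $\Gamma'$ has finite index in $\Gamma$.

Let $\phi_0$ be equal to $\phi$ on $X$ and to $0$ on $Y$. The sum of $\phi_0$ over the neighbors of any vertex is zero. For a vertex of $Y$ this holds by the choice of $c$, and for a vertex of $X$ every term vanishes. Define a non-zero element $f\in C^\infty(\Gamma'\backslash G_i,k)$ by
\[
f(g):=\phi_0(gx_0).
\]
It is fixed by $K_s$. So $f$ is $I$-invariant, $fT_z=f$ for all $z\in\ol Z$, and $fT_s=|\ol U_s|f=0$ by \eqref{eq:action}. Finally $fe_t=f$, so
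\[
(fT_t^*)(g)=f(g)+\sum_{u\in\ol U_t}f(gun_t^{-1})=\sum_{x\text{ adjacent to }gy_0}\phi_0(x)=0.
\]
In particular $fT_t=-f$, and $f$ is $i$-good.
\end{proof}

\begin{thebibliography}{AHHV}

\bibitem[AHHV]{AHHV} N.~Abe, G.~Henniart, F.~Herzig, M.-F.~Vign\'eras, \emph{A classification of irreducible admissible mod $p$ representations of $p$-adic reductive groups}, J. Amer. Math. Soc. \textbf{30} (2017), 495--559.

\bibitem[BL]{BL} L.~Barthel, R.~Livn\'e, \emph{Irreducible modular representations of $\GL_2$ of a local field}, Duke Math. J. \textbf{75} (1994), 261--292.

\bibitem[BH]{BH} A.~Borel, G.~Harder, \emph{Existence of discrete cocompact subgroups of reductive groups over local fields}, J. Reine Angew. Math. \textbf{298} (1978), 53--64.

\bibitem[Br]{Br} C.~Breuil, \emph{Sur quelques repr\'esentations modulaires et $p$-adiques de $\GL_2(\qp)$. I}, Compositio Math. \textbf{138} (2003), 165--188.

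\bibitem[BP]{BP} C.~Breuil, V.~Pa\v{s}k\={u}nas, \emph{Towards a modulo $p$ Langlands correspondence for $\GL_2$}, Mem. Amer. Math. Soc. \textbf{216} (2012).

\bibitem[CE]{CE} M.~Cabanes, M.~Enguehard, \emph{Representation theory of finite reductive groups}, Cambridge University Press, 2004.

\bibitem[Em]{Em} M.~Emerton, \emph{Ordinary parts of admissible representations of $p$-adic reductive groups II. Derived functors}, Ast\'erisque \textbf{331} (2010), 403--459.

\bibitem[He]{He} G.~Henniart, \emph{Sur les repr\'esentations modulo $p$ de groupes r\'eductifs $p$-adiques}, Contemp. Math. \textbf{489} (2009), 41--55.

\bibitem[HV]{HV} G.~Henniart, M.-F.~Vign\'eras, \emph{Representations of a $p$-adic group in characteristic $p$}, Proc. Sympos. Pure Math. \textbf{101} (2019), 171--210; arXiv:1712.08038. Theorem numbers are those quoted in \cite{HKV}.

\bibitem[HKV]{HKV} F.~Herzig, K.~Kozio\l, M.-F.~Vign\'eras, \emph{On the existence of admissible supersingular representations of $p$-adic reductive groups}, with an appendix by S.~W.~Shin, Forum Math. Sigma \textbf{8} (2020), e2; arXiv:1905.00053.

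\bibitem[Ko]{Ko} K.~Kozio\l, \emph{Hecke module structure on first and top pro-$p$-Iwahori cohomology}, Acta Arith. \textbf{186} (2018); arXiv:1708.03013.

\bibitem[Ol]{Ol} R.~Ollivier, \emph{Compatibility between Satake and Bernstein isomorphisms in characteristic $p$}, Algebra Number Theory \textbf{8} (2014), 1071--1111.

\bibitem[OV]{OV} R.~Ollivier, M.-F.~Vign\'eras, \emph{Parabolic induction in characteristic $p$}, Selecta Math. \textbf{24} (2018), 3973--4039; arXiv:1703.04921.

\bibitem[Pa]{Pa} V.~Pa\v{s}k\={u}nas, \emph{Coefficient systems and supersingular representations of $\GL_2(F)$}, M\'em. Soc. Math. Fr. \textbf{99} (2004).

\bibitem[Ti]{Ti} J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. \textbf{33}, Part 1 (1979), 29--69.

\bibitem[V]{V} M.-F.~Vign\'eras, \emph{Existence of supersingular representations of $p$-adic reductive groups}, arXiv:1712.10142.

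\bibitem[V1]{V1} M.-F.~Vign\'eras, \emph{The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group I}, Compositio Math. \textbf{152} (2016), 693--753.

\bibitem[V3]{V3} M.-F.~Vign\'eras, \emph{The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group III (spherical Hecke algebras and supersingular modules)}, J. Inst. Math. Jussieu \textbf{16} (2017), 571--608.

\end{thebibliography}

\end{document}
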